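\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\nov}[2]{\widehat{\Q #1}{}^{#2}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of the Kielak--Linton theorem]{A short proof of the Kielak--Linton theorem on virtually free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kielak and Linton's characterisation of virtually free-by-cyclic groups, including the virtual embedding into a \{finitely generated free\}-by-cyclic group. The overgroup comes from adjoining a single letter that commutes with some of the generators. We also prove the required form of Kielak's theorem on Novikov rings, by an induction that treats one integral character at a time.
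\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{free-by-cyclic} if it has a free normal subgroup, of any rank, with cyclic quotient. Such groups are coherent by a theorem of Feighn--Handel \cite{FH99}, and so it is useful to be able to recognise them up to finite index. Kielak and Linton \cite[Theorem 1.1]{KL24} showed that for hyperbolic virtually compact special groups, one only needs to know the rational cohomological dimension $\cd_\Q$ and the second $L^2$-Betti number $b_2^{(2)}$. The purpose of this article is to give a short proof of their theorem. Hyperbolicity will play no part, so we leave it out of the statement.

\begin{theorem}\label{main}
For a virtually compact special group $H$, the following conditions are equivalent:
\begin{enumerate}[(a)]
\item\label{a} $\cd_\Q(H)\leqslant 2$ and $b_2^{(2)}(H)=0$;
\item\label{b} some finite-index subgroup of $H$ embeds in a \{finitely generated free\}-by-cyclic group;
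\item\label{c} $H$ is virtually free-by-cyclic.
\end{enumerate}
\end{theorem}

The original proof embeds a finite-index subgroup of $H$ in an $L^2$-acyclic HNN-extension, to which a virtual fibring theorem \cite{Kie20,Fis24a} is applied. For that theorem to apply, the extension must itself be virtually RFRS. This is arranged by means of malnormal quasi-convex subgroups and Wise's combination theorem \cite{Wis21}.

The shortest route known to us before now, which also dispenses with hyperbolicity, has three stages. The first is Kielak's comparison of $L^2$-homology with Novikov homology \cite{Kie20}, whose proof was simplified by Okun--Schreve \cite{OS24}. From it Fisher \cite{Fis24b} deduces that \ref{a} and \ref{c} are equivalent. Finally, \ref{b} follows from a theorem of Linton \cite{Lin25}, which embeds every finitely generated free-by-cyclic group in one whose free kernel has finite rank, and which rests on a refinement of the Feighn--Handel folding procedure.

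Here the last two stages are replaced by one computation with a block triangular matrix, and the first is proved from two lemmata on Laurent series. We quote no fibring, embedding or combination theorem. Apart from textbook material, we use only that compact special groups are virtually RFRS, that RFRS groups satisfy the strong Atiyah conjecture, and Dunwoody's theorem on groups of rational cohomological dimension one.

\subsection{Overview}

Section~\ref{sec:prelim} recalls the Linnell skew-field $\D(G)$ and the Novikov rings $\nov{G}{\psi}$. In Section~\ref{sec:novikov} we reprove the following result, which is due to Kielak; see \cite[Theorems 4.13 and 5.2]{Kie20}.

\begin{theorem}\label{novikov}
Let $G$ be a finitely generated RFRS group, and let $A$ be a square matrix over $\Q G$ that is invertible over $\D(G)$. There are a finite-index subgroup $L\leqslant G$ and a homomorphism $\psi\colon L\to\Z$ such that $A$, regarded as a matrix over $\Q L$, is invertible over both $\nov{L}{\psi}$ and $\nov{L}{-\psi}$.
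\end{theorem}

In Section~\ref{sec:embedding} we take $A$ to be a maximal invertible block of the second boundary map of $G$, and we let a new letter commute with the generators whose columns do not occur in $A$. Theorem~\ref{novikov} is applied to $G$ alone, so nothing needs to be known about residual or geometric properties of the larger group. The outcome is as follows.

\begin{theorem}\label{embedding}
Let $G$ be a RFRS group with a finite classifying space, such that $\cd_\Q(G)\leqslant2$ and $b_2^{(2)}(G)=0$. There are a finite subset $Y\subseteq G$ and a finite-index subgroup $L\leqslant G$ with the following property. If
\[
\Gamma=\langle G,s\mid sy=ys \text{ for } y\in Y\rangle
\]
and $\rho\colon\Gamma\to G$ is the retraction killing $s$, then $\rho^{-1}(L)\cong N\rtimes\Z$ with $N$ free of finite rank.
\end{theorem}

The main theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{main}]
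By Proposition~\ref{facts}, the group $H$ has a finite-index RFRS subgroup $G$ with a finite classifying space, and condition \ref{a} is insensitive to passing to finite-index subgroups. If \ref{a} holds, then Theorem~\ref{embedding} applies to $G$, and the inclusion $L\leqslant\rho^{-1}(L)$ gives \ref{b}. Being free-by-cyclic is inherited by subgroups, so \ref{b} implies \ref{c}. If \ref{c} holds, then $G$ has a finite-index subgroup that is either free or free-by-$\Z$. This subgroup satisfies \ref{a}, trivially in the first case and by Proposition~\ref{converse} in the second.
\end{proof}

\subsection*{Relation to earlier work}

The plan of passing to an HNN-extension with vanishing $L^2$-homology is that of \cite{KL24}, and our choice of columns stands in for the Freiheitssatz of Peterson--Thom \cite{PT11} used there. Linton \cite{Lin25} also realises the embedded group as a retract. Lemma~\ref{criterion} combines known ideas. Its freeness assertion is a case of Fisher's criterion \cite[Theorem D]{Fis24b}, whose proof he credits in part to Jaikin-Zapirain. Its finiteness assertion goes back to Sikorav \cite{Sik87} and Ranicki \cite{Ran95}.

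Passing to leading coefficients and perturbing characters along a RFRS chain are the basic tools of \cite{Kie20}, \cite[Appendix]{JZ21} and \cite{OS24}, and the perturbation originates with Agol \cite{Ago08}. Induction on nested inversions goes back to Hughes \cite{Hug70}. What we add is the commuting letter, and an arrangement of the induction that needs no Malcev--Neumann series, real characters or open sets of characters.

The group $\Gamma$ usually contains $\Z^2$. We therefore do not recover the hyperbolic overgroups of \cite[Theorem 1.11]{KL24} and \cite{Lin25}, which Theorem~\ref{main} does not call for.

\section{\texorpdfstring{$L^2$}{L2}-homology and Novikov rings}\label{sec:prelim}

Modules are left modules, and matrices act on row vectors from the right. A \emph{character} is a homomorphism to $\Z$, possibly zero. If $\psi$ is a character of a group $J$, the \emph{Novikov ring} $\nov{J}{\psi}$ consists of the formal sums $\sum_{k\geqslant k_0}z_k$, where $k_0\in\Z$ and $z_k\in\Q J$ is supported on $\psi^{-1}(k)$. A geometric series shows that $g-1$ is a unit of this ring whenever $\psi(g)\neq0$.

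\begin{definition}[\cite{Ago08}]
A group $G$ is \emph{RFRS} if it has a chain $G=G_0\geqslant G_1\geqslant\cdots$ of finite-index normal subgroups, with trivial intersection, such that $G_{i+1}$ contains the kernel of $G_i\to H_1(G_i,\Q)$ for every $i$.
\end{definition}

This property clearly passes to subgroups. We will use the following standard facts.

\begin{proposition}\label{facts}
\leavevmode
\begin{enumerate}
\item A virtually compact special group has a finite-index subgroup that is RFRS and has a finite classifying space.
\item A RFRS group $G$ is torsion-free, the division closure $\D(G)$ of $\Q G$ in the algebra $\U(G)$ of affiliated operators is a skew-field, and $b_i^{(2)}(G)=\dim_{\D(G)}H_i(G,\D(G))$.
\item Passing to a finite-index subgroup preserves $\cd_\Q$ and multiplies each $b_i^{(2)}$ by the index.
\end{enumerate}
\end{proposition}

The first item combines \cite[Theorem 1.1]{HW08} with \cite[Corollary 2.3]{Ago08}. The second is the strong Atiyah conjecture for RFRS groups, a consequence of work of Schick; see \cite[Proposition 4.2]{Kie20} and \cite[Chapter 10]{Luc02}. For the third see \cite[Section 9]{Swa69} and \cite[Theorem 6.54]{Luc02}.

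For the rest of this section $G$ is RFRS. For $J\leqslant G$, let $\D(J)$ be the smallest sub-skew-field of $\D(G)$ containing $\Q J$. It lies in $\U(J)$, and $g\D(J)g^{-1}=\D(gJg^{-1})$ for $g\in G$. The next lemma is well known.

\begin{lemma}\label{cosets}
Let $L\leqslant J\leqslant G$. Representatives of the right cosets of $L$ in $J$ are left linearly independent over $\D(L)$, and they form a basis of $\D(J)$ if $[J:L]<\infty$. In particular, $\D(L)\cap\Q G=\Q L$.
\end{lemma}

\begin{proof}
The ring $\U(L)$ is the Ore localisation of the von Neumann algebra of $L$ \cite[Theorem 8.22]{Luc02}. After clearing denominators, the summands of a linear relation become vectors in $\ell^2(G)$ with disjoint supports, so they all vanish. If $L$ is normal of finite index in $J$, then $\sum_{g\in J}\D(L)g$ is a domain of finite dimension over $\D(L)$. It is thus a skew-field, and equals $\D(J)$. For an arbitrary $L$ of finite index, apply this to its normal core.
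\end{proof}

When $g_1,\dots,g_d$ represent the right cosets of $L$ in $J$, we define $\res(x)=(x_{ab})$ for $x\in\D(J)$ by
\[
g_ax=\sum_{b=1}^d x_{ab}\,g_b,\qquad x_{ab}\in\D(L).
\]
The map $\res$ is an injective ring homomorphism, and it takes $\Q J$ to matrices over $\Q L$. On group rings it is defined for any group and any finite-index subgroup. To regard a matrix over $\Q J$ as a matrix over $\Q L$ is to apply $\res$ to each entry.

Now let $\psi$ be a non-zero character of $J\leqslant G$ with kernel $K$, and let $t\in J$ map to the positive generator of $\psi(J)$. By Lemma~\ref{cosets}, the ring generated by $\D(K)$ and $J$ is a twisted Laurent polynomial ring $\D(K)[t^{\pm1}]$. This is an Ore domain whose skew-field of fractions is $\D(J)$. Hence $\D(J)$ embeds in the skew-field $\D(K)(\!(t)\!)$ of twisted Laurent series, and each $z\in\D(J)$ has a \emph{$\psi$-expansion}
\[
z=\sum_{k\geqslant k_0}z_k,\qquad z_k\in\D(K)\cdot\psi^{-1}(k).
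\]
For $\psi=0$ the expansion is $z=z_0$. The least $k$ with $z_k\neq0$ defines a valuation $v_\psi$ on $\D(J)$, with $v_\psi(0)=\infty$. If $J'\leqslant J$, then an element of $\D(J')$ has the same expansion whether it is computed in $J'$ or in $J$, because two homomorphisms out of $\D(J')$ that agree on $\Q J'$ are equal.

We say that $z$ \emph{lies in} $\nov{J}{\psi}$ if all its terms $z_k$ lie in $\Q G$, or equivalently in $\Q J$. These elements form a common subring of $\D(J)$ and $\nov{J}{\psi}$.

As a first use of expansions, we recall the easy direction of Theorem~\ref{main}.

\begin{proposition}\label{converse}
If the RFRS group $G$ splits as $N\rtimes\langle t\rangle$, with $N$ free and $t$ of infinite order, then $\cd_\Q(G)\leqslant2$ and $b_2^{(2)}(G)=0$.
\end{proposition}

\begin{proof}
The mapping torus of a rose is a two-dimensional classifying space for $G$, with one $2$-cell for each petal. The components of its second boundary map along the petals form a matrix $tI-U$, where $U$ is a row-finite matrix over $\Q N$. So a $2$-cycle over $\D(G)$ is a finitely supported vector $u$ with $ut=uU$. Let $\psi$ be the character killing $N$ with $\psi(t)=-1$, and extend $v_\psi$ to vectors by taking the minimum over the entries. If $u\neq0$, then $v_\psi(ut)<v_\psi(u)\leqslant v_\psi(uU)$, which is impossible. Hence $H_2(G,\D(G))=0$.
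\end{proof}

\section{Inverting matrices over Novikov rings}\label{sec:novikov}

In this section we prove Theorem~\ref{novikov}. Let $G$ be a finitely generated RFRS group, and let $J\leqslant G$.

Given a character $\psi$ of a finite-index subgroup $L\leqslant J$, we call $x\in\D(J)$ \emph{$\psi$-integral over $J$} if every entry of $\res(x)$ lies in $\nov{L}{\psi}$. This does not depend on the coset representatives, and the $\psi$-integral elements form a ring containing $\Q J$.

\begin{definition}
A \emph{tower} of height $r$ over $J$ is a sequence of finite subsets $P_1,\dots,P_r$ of $\D(J)\smallsetminus\{0\}$ such that $P_j\subseteq\Lambda_{j-1}$ for all $j$. Here $\Lambda_j$ is the ring generated by $\Q J$ and the inverses of the elements of $P_1\cup\dots\cup P_j$. We call $\Lambda_r$ the \emph{ring of the tower}. The tower is \emph{good} if, for some character $\psi$ of some finite-index subgroup of $J$, every element of $\Lambda_r$ is both $\psi$-integral and $(-\psi)$-integral over $J$.
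\end{definition}

We will show that all towers over $G$ are good. The idea is to replace the elements of a tower by their leading coefficients. Doing so repeatedly along the RFRS chain turns $P_1$ into a set of monomials, which lowers the height. Each replacement can be undone at the cost of modifying the character.

Fix a tower $P_1,\dots,P_r$ over $J$, an epimorphism $\varphi\colon J\to\Z$ and an integer $n\geqslant1$. Put $K=\ker\varphi$ and $J'=\varphi^{-1}(n\Z)$, and choose $t\in J$ with $\varphi(t)=1$. For $p\neq0$ in $\D(J)$, the leading terms of the $\varphi$-expansion and of the $(-\varphi)$-expansion each have the form $ct^k$ with $c\in\D(K)$. We call these two elements $c$ the \emph{extreme coefficients} of $p$. Set
\[
P_j'=\{t^ict^{-i}\mid 0\leqslant i<n,\ c\text{ an extreme coefficient of some }p\in P_j\},
\]
and let $\Lambda_j'\subseteq\D(J')$ be the ring generated by $\Q J'$ and the inverses of the elements of $P_1'\cup\dots\cup P_j'$. Since $t^n\in J'$, we have $t\Lambda_j't^{-1}=\Lambda_j'$.

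\begin{lemma}\label{derived}
The sequence $P_1',\dots,P_r'$ is a tower over $J'$.
\end{lemma}

\begin{proof}
The ring $E_j=\Lambda_j'\cap\D(K)$ contains $\Q K$ and is invariant under conjugation by $t^{\pm1}$. So $E_j(\!(t)\!)$ is a subring of $\D(K)(\!(t)\!)$ containing $\Q J$. We claim that it contains $\Lambda_j$. This is clear for $j=0$. If it holds for $j-1$, then each $p\in P_j$ lies in $E_j(\!(t)\!)$, and its leading coefficient is a unit of $E_j$ by construction. Thus $p^{-1}\in E_j(\!(t)\!)$, proving the claim.

The same argument works for $-\varphi$. Since $P_j\subseteq\Lambda_{j-1}$, the extreme coefficients of the elements of $P_j$ lie in $E_{j-1}$, and so $P_j'\subseteq\Lambda_{j-1}'$.
\end{proof}

We call $P_1',\dots,P_r'$ the \emph{derived tower}.

\begin{lemma}\label{perturb}
If the derived tower is good, then so is the original tower.
\end{lemma}

\begin{proof}
Let $\psi\colon L\to\Z$ witness that the derived tower is good, where $L$ has finite index in $J'$. As representatives $g_1,\dots,g_d$ of the cosets of $L$ in $J$ take the products $ht^i$, where $0\leqslant i<n$ and $h$ runs over representatives of the cosets of $L$ in $J'$. For $x\in\Lambda_r'$, the matrix $\res(x)$ is then block diagonal, and its blocks are the matrices of the elements $t^ixt^{-i}\in\Lambda_r'$ computed in $J'$. So $\Lambda_r'$ is $(\pm\psi)$-integral over $J$ as well. From now on, integrality is always over $J$.

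For an integer $M$, put $\theta=M\varphi|_L+\psi$. We will show that $\Lambda_r$ is $\theta$-integral for all large $M$. The same argument with $(-\varphi,-\psi)$ in place of $(\varphi,\psi)$ deals with $-\theta$, so this suffices. For $x\in\D(J)$, define
\[
w_M(x)=\min_{a,b}\big(v_\theta(x_{ab})+M\varphi(g_b)-M\varphi(g_a)\big).
\]
This is finite for $x\neq0$, and it satisfies
\[
w_M(x+y)\geqslant\min\{w_M(x),w_M(y)\},\qquad w_M(xy)\geqslant w_M(x)+w_M(y).
\]

First suppose that $x\in\D(K)t^k$. Then $g_ax\in\D(K)g_at^k$. By Lemma~\ref{cosets} for $K\cap L\leqslant K$, this is a $\D(K\cap L)$-linear combination of elements of $J$ on which $\varphi$ takes the value $\varphi(g_a)+k$. Collecting those in $Lg_b$, we see that each non-zero entry of $\res(x)$ has the form
\[
x_{ab}=z\ell,\qquad z\in\D(K\cap L),\quad \ell\in L,\quad\varphi(\ell)=\varphi(g_a)+k-\varphi(g_b).
\]
The characters $\theta$ and $\psi$ agree on $K\cap L$. Hence the $\theta$-expansion of $x_{ab}$ has the same terms as its $\psi$-expansion, with degrees raised by $M\varphi(\ell)$. So for $x\in\D(K)t^k$ we obtain:
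\begin{enumerate}[(i)]
\item\label{i} $x$ is $\theta$-integral if and only if it is $\psi$-integral;
\item\label{ii} $w_M(x)=w_0(x)+Mk$.
\end{enumerate}

Now let $p\in P_1\cup\dots\cup P_r$, let $p_0=ct^k$ be the leading term of its $\varphi$-expansion, and write $p=p_0(1-y)$. Since $c^{-1}\in\Lambda_r'$, the element $p_0^{-1}$ is $\theta$-integral by \ref{i}. Write $y$ as a left fraction of Laurent polynomials, normalised so that the denominator has leading term $1$. As $v_\varphi(y)>0$, this gives
\[
y=(1-u)^{-1}u',\qquad u,u'\in t\,\D(K)[t].
\]
The polynomials $u$ and $u'$ have finitely many terms, all of positive degree. By \ref{ii}, both $w_M(u)$ and $w_M(u')$ are positive for large $M$, and then the equation $y=u'+uy$ forces $w_M(y)>0$. Fix $M$ large enough for this to hold for each of the finitely many elements $p$.

We show by induction on $j$ that $\Lambda_j$ is $\theta$-integral, the case $j=0$ being trivial. If $\Lambda_{j-1}$ is $\theta$-integral and $p\in P_j$, then $y=1-p_0^{-1}p$ is $\theta$-integral. The value of $w_M$ on
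\[
(1-y)^{-1}-(1+y+\dots+y^{m-1})=y^m(1-y)^{-1}
\]
tends to infinity with $m$. So any given term in the $\theta$-expansion of an entry of $\res\big((1-y)^{-1}\big)$ agrees, for large $m$, with the corresponding term for $1+y+\dots+y^{m-1}$, and therefore lies in $\Q L$. Thus $p^{-1}=(1-y)^{-1}p_0^{-1}$ is $\theta$-integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{novikov}]
We may assume that $G$ is non-trivial, and hence infinite. Let $(G_i)$ be a RFRS chain. The group $G_{i+1}$ is the preimage of a finite-index sublattice of the lattice $H_1(G_i,\Z)/\text{torsion}$, and this sublattice is spanned by multiples of the vectors of a suitable basis. Scaling these vectors one at a time, we refine $(G_i)$ to a chain
\[
G=J_0\geqslant J_1\geqslant\cdots,\qquad J_{i+1}=\varphi_i^{-1}(n_i\Z),
\]
where $\varphi_i\colon J_i\to\Z$ is onto and $n_i\geqslant1$. The $G_i$ are normal and have trivial intersection, so each non-trivial conjugacy class of $G$ is disjoint from $J_i$ for large $i$.

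We prove by induction on $r$ that every tower of height $r$ over any $J_i$ is good. For $r=0$ any character will do. Let $r\geqslant1$, and let $P_1,\dots,P_r$ be a tower over $J_i$. Recall that $P_1\subseteq\Q J_i$. Let $\Delta$ be the finite set of quotients $gh^{-1}$, where $g\neq h$ lie in the support of a common element of $P_1$.

Deriving repeatedly, we obtain from Lemma~\ref{derived} a tower of height $r$ over each $J_j$ with $j\geqslant i$. On a group ring, passing to an extreme coefficient only deletes terms and multiplies on the right by a group element. So the quotients $gh^{-1}$ arising from the first set of the tower over $J_j$ are conjugate to elements of $\Delta$. They also lie in $J_j$, so for large $j$ there are none. The first set then consists of scalar multiples of group elements, which are units of $\Q J_j$. Deleting it leaves a tower of height $r-1$ with the same ring. Hence the tower over $J_j$ is good by induction, and $j-i$ applications of Lemma~\ref{perturb} show that the tower over $J_i$ is good.

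Finally, the rings of the towers over $G$ form a directed family, since towers can be concatenated. Their union contains the inverse of each of its non-zero elements, since a tower can be extended by one more set. The union is therefore $\D(G)$, and the entries of $A^{-1}$ lie in the ring of a single tower. That tower is good, so for suitable $L$ and $\psi$ the inverse $\res(A^{-1})$ of $\res(A)$ has its entries in both $\nov{L}{\psi}$ and $\nov{L}{-\psi}$.
\end{proof}

\section{Free-by-cyclic overgroups}\label{sec:embedding}

We will recognise a free kernel of finite rank by the following criterion. The proof uses Dunwoody's theorem \cite[Theorem 1.1]{Dun79} that a group of rational cohomological dimension at most one acts on a tree with finite stabilisers. In particular, such a group is free if it is torsion-free.

\begin{lemma}\label{criterion}
Let $\Pi$ be a torsion-free group and $\chi\colon\Pi\to\Z$ an epimorphism. Suppose that $\Q$ has a resolution $C_*$ of length two by finitely generated free $\Q\Pi$-modules, such that $R\otimes_{\Q\Pi}C_*$ is acyclic for both $R=\nov{\Pi}{\chi}$ and $R=\nov{\Pi}{-\chi}$. Then $N=\ker\chi$ is free of finite rank.
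\end{lemma}

\begin{proof}
A bounded acyclic complex of free modules is contractible, so $H^*(\Pi,W)=0$ for every module $W$ over either Novikov ring.

Choose $t$ with $\chi(t)=1$, and let $V$ be a $\Q N$-module. The $\Q\Pi$-module coinduced from $V$ is $V^\infty=\prod_{k\in\Z}t^k\otimes V$. Let $V^+$ and $V^-$ be the submodules of sequences that vanish for $k\ll0$ and for $k\gg0$ respectively, and let $V^0=V^+\cap V^-$. We have an exact sequence
\[
0\to V^0\to V^+\oplus V^-\to V^\infty\to0.
\]
Since $V^\pm$ is a module over $\nov{\Pi}{\pm\chi}$, the middle term has no cohomology. Together with Shapiro's lemma, this gives
\[
H^i(N,V)\cong H^i(\Pi,V^\infty)\cong H^{i+1}(\Pi,V^0).
\]
Taking $i=2$ shows that $\cd_\Q(N)\leqslant1$, so $N$ is free. Taking $i=1$ and $V=\Q$ shows that $\Hom(N,\Q)$ is a quotient of the countable group $\Hom_{\Q\Pi}(C_2,V^0)$. Hence $N$ has finite rank.
\end{proof}

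\begin{proof}[Proof of Theorem~\ref{embedding}]
Let $x_1,\dots,x_n$ generate $G$, and let $P$ be the kernel of the map $(\Q G)^n\to\Q G$ given by $e_j\mapsto x_j-1$. Since $\cd_\Q(G)\leqslant2$, the module $P$ is projective. Since $G$ has a finite classifying space, Schanuel's lemma shows that $P$ is finitely generated and stably free. Appending the identity element to the list of generators replaces $P$ by $P\oplus\Q G$, so we may assume that $P$ is free. We then have a resolution
\[
0\to(\Q G)^m\to(\Q G)^n\to\Q G\to\Q\to0.
\]
As $b_2^{(2)}(G)=0$, the first map is an $m\times n$ matrix of rank $m$ over $\D(G)$. After reordering the generators, it has the form $(A\ \ B)$, where $A$ is square and invertible over $\D(G)$. Put $Y=\{x_{m+1},\dots,x_n\}$, and let $\psi\colon L\to\Z$ be given by Theorem~\ref{novikov} for the matrix $A$.

The group $\Gamma$ is the HNN-extension of $G$ along the identity map of $\langle Y\rangle$, so it is torsion-free. Consider the complex
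\[
C_*\colon\quad 0\to(\Q\Gamma)^n\xrightarrow{\ \partial_2\ }(\Q\Gamma)^{n+1}\xrightarrow{\ \partial_1\ }\Q\Gamma\to0,
\]
where $\partial_1$ sends the basis $e_1,\dots,e_n,e_s$ to $x_1-1,\dots,x_n-1,s-1$, and
\[
\partial_2=\begin{pmatrix}A&B&0\\0&(s-1)I&(1-x_j)_{j>m}\end{pmatrix}.
\]
The cokernel of $\partial_1$ is $\Q$, and its kernel is spanned by the Fox derivatives of the defining relators of $\Gamma$. The derivatives of the relators of $G$ span the same submodule as the first $m$ rows of $\partial_2$, and those of the relators $sx_js^{-1}x_j^{-1}$ are the remaining rows. So $\ker\partial_1=\operatorname{im}\partial_2$. Let $T$ be the block triangular square matrix obtained from $\partial_2$ by deleting its last column.

Put $\Pi=\rho^{-1}(L)$. Let $\sigma\colon\Gamma\to\Z$ be the character that kills $G$ and sends $s$ to $1$, and define
\[
\chi\colon\Pi\to\Z,\qquad\chi(\gamma)=\psi(\rho(\gamma))+\sigma(\gamma).
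\]
This character extends $\psi$ and takes the value $1$ on every $G$-conjugate of $s$. In particular it is onto. Representatives $g_1,\dots,g_d$ of the right cosets of $L$ in $G$ also represent the right cosets of $\Pi$ in $\Gamma$, and we use them to regard $C_*$ as a complex of finitely generated free $\Q\Pi$-modules.

Let $R$ be either of the rings $\nov{\Pi}{\pm\chi}$. The matrix $\res(A)$ is invertible over $R$, because $R$ contains $\nov{L}{\pm\psi}$. The matrix $\res(s-1)$ is diagonal with entries $g_asg_a^{-1}-1$, so it too is invertible over $R$. Hence so is $\res(T)$. It follows that $\partial_2$ is injective, so $C_*$ is a resolution of $\Q$.

Now $C_*$ has the subcomplex $\Q\Gamma e_s\to\Q\Gamma$, whose differential is $s-1$, and the only differential of the quotient complex is $T$. Both become isomorphisms over $R$, so $R\otimes_{\Q\Pi}C_*$ is acyclic. By Lemma~\ref{criterion}, the group $N=\ker\chi$ is free of finite rank, and $\Pi\cong N\rtimes\Z$.
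\end{proof}

We end with the two smallest instances of the construction.

\begin{example}
If $G$ is free on $x_1,\dots,x_n$, then $m=0$, the group $\Gamma$ is $G\times\Z$, and we may take $\chi=\sigma$. If $G=\langle x_1,x_2\mid x_1x_2x_1^{-1}x_2^{-1}\rangle$, then $A=(1-x_2)$ and $Y=\{x_2\}$, so $\Gamma$ is the direct product of $\langle x_2\rangle$ and the free group on $x_1$ and $s$. Any character $\psi$ of $G$ with $\psi(x_2)=1$ inverts $A$, and $\ker\chi$ is then free of rank two.
\end{example}

\end{document}
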